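\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all,cmtip]{xy}
\usepackage[mathcal]{euscript}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue}

\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Coalg}{\mathrm{Coalg}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\fil}{\mathrm{fil}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\nun}{\mathrm{nu}}
\newcommand{\aug}{\mathrm{aug}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
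\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{bigtheorem}{Theorem}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}

\title{Higher enveloping algebras by delooping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Knudsen's theorem that spectral Lie algebras have enveloping algebras over the operad of little $G$-framed $n$-disks, together with his Poincar\'e--Birkhoff--Witt formula. The proof covers every structure group $G\to\Top(n)$ and every stable, presentably symmetric monoidal $\infty$-category. The Pontryagin--Thom collapse identifies Lie algebras with a $G$-action and $\E_G$-monoids in Lie algebras, and the functor of Lie chains is a symmetric monoidal left adjoint. Composing the two gives the enveloping algebra. This extends a construction known in the framed case. It uses neither the Ran space nor the Koszul self-duality of the little disks operads.
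\end{abstract}

\maketitle

\section{Introduction}

A sufficiently connected pointed space can be recovered from its $n$-fold loop space and the action of the little $n$-disks on it. Lie algebras can be recovered in the same way, with no hypothesis of connectivity. The purpose of this paper is to deduce from this principle the main theorem of Knudsen's \emph{Higher enveloping algebras} \cite{Knudsen}, in its full generality.

\subsection{Enveloping algebras}
The commutator turns an associative algebra into a Lie algebra, and the universal enveloping algebra is left adjoint to this operation. Knudsen's theorem is the analogue for algebras over the operad $\E_n$ of little $n$-disks. Here is the framed case. The statement for a general structure group appears in \S\ref{sec:disks}.

\begin{introtheorem}[Knudsen; $G=\{e\}$]
For every stable, presentably symmetric monoidal $\infty$-category $\C$, there is an adjunction
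\[U_n:\Alg_\Lie(\C)\rightleftarrows\Alg^\nun_{\E_n}(\C):R_n\]
such that the object of $\C$ underlying $R_n(A)$ is naturally $A[n-1]$.
\end{introtheorem}

\subsection{Poincar\'e--Birkhoff--Witt}
This statement alone does not determine the adjunction, since one could give $A[n-1]$ the trivial bracket. It is determined by the following formula in terms of Lie chains, whose general form appears in \S\ref{sec:enveloping}.

\begin{introtheorem}[Knudsen; $G=\{e\}$]
The augmented $\E_n$-algebras $U_n(L)\oplus1_\C$ and $C^\Lie(\Omega^nL)$ are equivalent, naturally in $L$.
\end{introtheorem}

We prove both theorems for one and the same adjunction, which is therefore equivalent to Knudsen's.

\subsection{Chiral algebras and self-duality}
The proof in \cite{Knudsen} builds a topological version of the theory of chiral algebras. It constructs two tensor products on constructible cosheaves on a Ran category, realizes disk algebras as factorizable coalgebras for one of them, and applies the pro-nilpotent Koszul duality theorem of Francis--Gaitsgory \cite{FG}.

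Antol\'in-Camarena, Brantner, and Heuts \cite{ABH} give a shorter treatment of the framed case in spectra. Their enveloping algebra is induction along a map of operads, and their argument relies on the Koszul self-duality of $\E_n$, a theorem of Ching--Salvatore \cite{CS}. For general $G$, we know of no earlier proof other than Knudsen's.

\subsection{Loop objects}
Our argument belongs to a third line of work. In characteristic zero, Gaitsgory--Rozenblyum \cite[Ch.~6, Thm.~6.1.2]{GR} describe the classical enveloping algebra as the Lie chains of a loop object, and the analogue for $\E_n$ is announced by Ayala--Francis \cite[Rem.~5.14]{AF}. Gwilliam--Haugseng \cite[\S2.7]{GH}, also in characteristic zero, take this description as a construction. They iterate the bar construction to identify $\E_n$-monoids in Lie algebras with Lie algebras, using a result they credit to Rozenblyum, and then apply Lie chains. Shi \cite[\S2]{Shi} constructs $U_n$ for spectral Lie algebras along these lines and compares it with Knudsen's functor by means of his Theorem B. Heine \cite{Heine} constructs enveloping Hopf algebras in the same way.

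These are the closest precedents, and for $G=\{e\}$ the outline of our proof is theirs. What we add is a form of the argument that gives the whole of Knudsen's theorem. The iterated bar construction depends on the coordinates of $\R^n$, so it has no evident compatibility with $\Top(n)$. We work instead with a functor in the opposite direction, defined by the Pontryagin--Thom collapse for all topological embeddings. Coordinates are needed only to check that this functor is an equivalence, and that check need not be equivariant.

\subsection{Sketch of argument}
Let $\C_\aug$ be the $\infty$-category of objects of $\C$ containing the unit as a specified retract. The adjunction is the composite
\[\xymatrix@C=1.9pc{
\Alg_\Lie(\Mod_G(\C))\ar[r]^-{\Omega^n}_-\sim&
\Mon_{\E_G}(\Alg_\Lie(\C))\ar@<.5ex>[r]^-{C^\Lie}&
\Alg_{\E_G}(\C_\aug)\simeq\Alg^\nun_{\E_G}(\C).\ar@<.5ex>[l]^-{T}
}\]
The first functor is an equivalence because limits and geometric realizations of Lie algebras are computed in $\C$, where looping is invertible. The middle adjunction exists because $C^\Lie:\Alg_\Lie(\C)\to\C_\aug$ is a left adjoint taking products to tensor products. On underlying objects, its right adjoint $T$ desuspends the augmentation ideal, and the inverse of $\Omega^n$ is $\Sigma^n$. This gives Theorem~\ref{thm:A}, and Theorem~\ref{thm:B} holds by construction.

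Besides general category theory, we quote three standard facts about the little disks operads, listed in \S\ref{sec:disks}, and the basic properties of Lie algebras and their chains, listed in \S\ref{sec:chains}. None of them relates Lie algebras to disks. The delooping statement and the product formula are both proved below.

\subsection{Linear outline}
\begin{enumerate}
\item[\S\ref{sec:disk algebras}] We recall the operads $\E_G$, state the main theorem, and define $\Omega^n$.
\item[\S\ref{sec:lie}] We establish the equivalence and the adjunction displayed above, granting two lemmas, and we prove the theorems.
\item[\S\ref{sec:deferred}] We prove the two lemmas.
\end{enumerate}

\subsection{Conventions}
\begin{enumerate}
\item We follow the language of \cite{HA}. Limits, colimits, and coinvariants are $\infty$-categorical. Throughout, $\C$ is a stable, presentably symmetric monoidal $\infty$-category, $n\geq0$, and $G\to\Top(n)$ is a continuous homomorphism to the group of homeomorphisms of $\R^n$.
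\item For an object $X$ of a pointed $\infty$-category with limits, $X^K$ is the cotensor with the pointed space $K$.
\item We give $\Mod_G(\C)=\Fun(BG,\C)$ the pointwise tensor product. We write $V[k]$ for the $k$-fold suspension. The notation $\Sigma^nV=(\R^n)^+\otimes V$ and $\Omega^nV=V^{(\R^n)^+}$ indicates that $G$ acts on the sphere as well as on $V$. These are inverse autoequivalences of $\Mod_G(\C)$.
\item For an $\infty$-operad $\OO$ and an $\infty$-category $\X$ with finite products, $\Mon_\OO(\X)$ is the $\infty$-category of $\OO$-algebras for the Cartesian monoidal structure. We regard its objects as functors $\OO^\otimes\to\X$ carrying each tuple of colors to the product of the values on its entries \cite[2.4.2.5]{HA}.
\end{enumerate}

\section{Disk algebras}\label{sec:disk algebras}

\subsection{Structured disks}\label{sec:disks}
We recall the definitions of \cite[5.4.2]{HA}. Consider the topological category whose objects are the manifolds $\amalg_k\R^n$ for $k\geq0$, and in which a morphism $U\to V$ is an open embedding into $V$ of a union of components of $U$. Its nerve is a unital $\infty$-operad $\E_{B\Top(n)}^\otimes$, with underlying $\infty$-category $B\Top(n)$. For a space $B$ over $B\Top(n)$, one sets
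\[\E_B^\otimes=\E_{B\Top(n)}^\otimes\times_{B\Top(n)^\amalg}B^\amalg.\]
This is a unital $\infty$-operad with underlying $\infty$-category $B$. As in \cite{Knudsen}, we abbreviate $\E_{BG}$ to $\E_G$. An $\E_G$-algebra has an underlying $G$-module, obtained by restriction to $BG$.

A point $b\in B$ is itself a space over $B\Top(n)$, so it determines an $\infty$-operad $\E_b$. Identifying the open cube with $\R^n$ gives a map $\E_n\to\E_{B\Top(n)}$ from the little cubes operad, and for each $b$ this map lifts to an equivalence $\E_n\simeq\E_b$ \cite[5.4.2.15]{HA}.

We use the following three facts, in which $\V$ is any symmetric monoidal $\infty$-category.
\begin{enumerate}
\item[(D1)] \emph{Units} \cite[5.4.4.10]{HA}. The functor $A\mapsto A\oplus1_\C$ is an equivalence from nonunital to augmented $\E_G$-algebras in $\C$.
\item[(D2)] \emph{Additivity} (\cite{Dunn}, \cite[5.1.2.2]{HA}). For $n\geq1$, restriction along the functor $\E_1^\otimes\times\E_{n-1}^\otimes\to\E_n^\otimes$ given by the product of cubes is an equivalence
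\[\Alg_{\E_n}(\V)\xrightarrow{\sim}\Alg_{\E_1}(\Alg_{\E_{n-1}}(\V)).\]
\item[(D3)] \emph{Descent} (\cite[Prop.~2.2]{HKK}, \cite[Prop.~1.3, Thm.~1.4]{Arakawa}). The canonical map $\colim_{b\in B}\E_b\to\E_B$ is an equivalence of $\infty$-operads. Hence restriction is an equivalence
\[\Alg_{\E_B}(\V)\xrightarrow{\sim}\lim_{b\in B}\Alg_{\E_b}(\V).\]
\end{enumerate}
The last of these is the precise sense in which an $\E_G$-algebra is an $\E_n$-algebra with a compatible action of $G$.

We can now state the main theorem in general. We write $\Lie$ and $\E_G^\nun$ also for the free algebra functors.

\begin{bigtheorem}[Knudsen]\label{thm:A}
For every stable, presentably symmetric monoidal $\infty$-category $\C$ and every continuous homomorphism $G\to\Top(n)$, there is an adjunction $U_G\dashv R_G$ such that, in the diagram
\[\xymatrix@C=4.5pc@R=3pc{
\Alg_\Lie(\Mod_G(\C))\ar@<.6ex>[r]^-{U_G}\ar@<.6ex>[d]^-{\mathrm{forget}}&
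\Alg^\nun_{\E_G}(\C)\ar@<.6ex>[l]^-{R_G}\ar@<.6ex>[d]^-{\mathrm{forget}}\\
\Mod_G(\C)\ar@<.6ex>[u]^-{\Lie}\ar@<.6ex>[r]^-{\Omega^n[1]}&
\Mod_G(\C),\ar@<.6ex>[u]^-{\E_G^\nun}\ar@<.6ex>[l]^-{\Sigma^n[-1]}
}\]
the square of right adjoints and the square of left adjoints both commute.
\end{bigtheorem}

The proof is given in \S\ref{sec:enveloping}.

\subsection{Collapse maps}\label{sec:collapse}
Let $\X$ be a pointed $\infty$-category with limits. A morphism $f:U\to V$ of $\E^\otimes_{B\Top(n)}$ has a Pontryagin--Thom collapse $V^+\to U^+$, which is $f^{-1}$ on the image of $f$ and sends all other points to infinity. This makes one-point compactification a continuous contravariant functor to pointed spaces. Since it takes disjoint unions to wedges, we obtain a functor
\[P:\X\to\Mon_{\E_{B\Top(n)}}(\X),\qquad P(X)(U)=X^{U^+}.\]
Restricting to $\E_n$ and to $\E_b$ gives functors
\[P_n:\X\to\Mon_{\E_n}(\X)\qquad\text{and}\qquad P_b:\X\to\Mon_{\E_b}(\X).\]
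Each $P_b$ is identified with $P_n$ by an equivalence $\E_n\simeq\E_b$ over $\E_{B\Top(n)}$. Moreover, $P_b$ is natural in $b\in BG$, because the maps $\E_b\to\E_{B\Top(n)}$ form a cocone.

\begin{definition}\label{def:loops}
The \emph{$G$-framed loop functor} is the limit of the functors $P_b$:
\[\Omega^n:\Fun(BG,\X)\simeq\lim_{b\in BG}\X\longrightarrow\lim_{b\in BG}\Mon_{\E_b}(\X)\overset{\mathrm{(D3)}}{\simeq}\Mon_{\E_G}(\X).\]
\end{definition}

The notation agrees with our conventions, in the following sense.

\begin{lemma}\label{lem:underlying}
The $G$-object underlying the monoid $\Omega^nX$ is naturally $X^{(\R^n)^+}$, with $G$ acting on both $X$ and $(\R^n)^+$.
\end{lemma}
\begin{proof}
The forgetful functor $\Mon_{\E_B}(\X)\to\Fun(B,\X)$ is natural in $B$. For $B=BG$, it is therefore the limit of the forgetful functors $\Mon_{\E_b}(\X)\to\X$. Let $b\mapsto S_b$ be the restriction of $U\mapsto U^+$ along $BG\to B\Top(n)$. This is the local system given by the action of $G$ on $(\R^n)^+$. The composite of $P_b$ with the forgetful functor is $(-)^{S_b}$, naturally in $b$. The limit of these composites sends $X$ to $b\mapsto X(b)^{S_b}$, as claimed.
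\end{proof}

\begin{remark}\label{rem:sections}
In \cite{AF} and \cite{Knudsen}, the monoid structure on $\Omega^nX$ is described by compactly supported sections. A union of disks with framing $\tau:U\to BG$ is sent to $\Gamma_c(U;\tau^*X)$, and embeddings act by extension by zero. This is the structure of Definition~\ref{def:loops}. Indeed, the description by sections makes sense with any $B$ in place of $BG$. It is natural in $B$, since it depends only on $\tau^*X$, and on constant local systems it is given by $P$. Naturality for the maps $BG\leftarrow\{b\}\to B\Top(n)$ identifies its restriction to $\E_b$ with $P_b(X(b))$, naturally in $b$ and $X$. By (D3), this determines it.
\end{remark}

\section{Lie algebras}\label{sec:lie}

\subsection{Lie chains}\label{sec:chains}
Let $\Lie$ be the spectral Lie operad \cite{Ching}, normalized as in \cite{Knudsen} so that the bracket has degree zero. It has $\Lie(0)=0$ and $\Lie(1)=\mathbb{S}$, and it is defined so that its bar construction is the shifted cocommutative cooperad. We use the following standard properties, for which see \cite[\S3]{FG} and the more recent accounts \cite{Heuts,Heine}. They also underlie \cite[\S3.1]{Knudsen}.
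\begin{enumerate}
\item[(L1)] The $\infty$-category $\Alg_\Lie(\C)$ is pointed and presentable. The forgetful functor $u:\Alg_\Lie(\C)\to\C$ is conservative and preserves limits and sifted colimits. The trivial algebra functor $\triv$ is a section of $u$, and its left adjoint is the bar construction $B(\id,\Lie,-)$.
\item[(L2)] The object of \emph{Lie chains}
\[C^\Lie(L)=B(\id,\Lie,L)[1]\oplus1_\C\]
is a coaugmented cocommutative coalgebra, naturally in $L$ and compatibly with colimit-preserving symmetric monoidal functors in the variable $\C$. On trivial algebras there is a natural equivalence
\[C^\Lie(\triv(V[-1]))\simeq\Sym(V)=\bigoplus_{k\geq0}(V^{\otimes k})_{\Sigma_k},\]
under which the comultiplication is the usual one, namely the map $\Sym(V)\to\Sym(V\oplus V)\simeq\Sym(V)\otimes\Sym(V)$ induced by the diagonal.
\end{enumerate}
We will not need $C^\Lie$ to be fully faithful on any class of Lie algebras. We need only the K\"unneth formula, which is well known (compare \cite[\S5]{Heine} and \cite[\S1]{BH}) and which we derive from (L1) and (L2) in \S\ref{sec:products}.

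\begin{lemma}\label{lem:kunneth}
The functor $C^\Lie:\Alg_\Lie(\C)\to\Coalg_\Com(\C)$ preserves finite products.
\end{lemma}

Let $\C_\aug=\C_{1_\C//1_\C}$ be the $\infty$-category of factorizations $1_\C\to X\to1_\C$ of the identity. It inherits a symmetric monoidal structure from $\C$ (\cite[2.2.2.5]{HA}; see also \cite[\S2.2]{BH}). An $\E_G$-algebra in $\C_\aug$ is an $\E_G$-algebra in $\C$ under and over $1_\C$. Since $1_\C$ is the initial algebra, this is the same as an augmented algebra. By stability and by (D1), the functor $(-)\oplus1_\C$ thus gives equivalences
\begin{equation}\label{eq:aug}
\C\simeq\C_\aug\qquad\text{and}\qquad\Alg^\nun_{\E_G}(\C)\simeq\Alg_{\E_G}(\C_\aug),
\end{equation}
the second of which is given by the first on underlying $G$-objects.

\begin{proposition}\label{prop:chains}
Lie chains induce an adjunction
\[C^\Lie:\Mon_{\E_G}(\Alg_\Lie(\C))\rightleftarrows\Alg_{\E_G}(\C_\aug):T.\]
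For a nonunital $\E_G$-algebra $A$, the $G$-module underlying $T(A\oplus1_\C)$ is naturally $A[-1]$.
\end{proposition}
\begin{proof}
The tensor product of cocommutative coalgebras is their Cartesian product \cite[3.2.4.7]{HA}. Lemma~\ref{lem:kunneth} therefore makes $C^\Lie$ a symmetric monoidal functor $(\Alg_\Lie(\C),\times)\to(\C,\otimes)$. The unit of the source is a zero object, so passing to objects under and over the unit leaves the source unchanged. We obtain a symmetric monoidal functor
\[C^\Lie:\Alg_\Lie(\C)\to\C_\aug.\]
Under the equivalence $\C_\aug\simeq\C$, its underlying functor is $B(\id,\Lie,-)[1]$. By (L1), it has a right adjoint $T$, with
\[T(V\oplus1_\C)\simeq\triv(V[-1]).\]
The right adjoint of a symmetric monoidal functor is lax symmetric monoidal, and postcomposition with the two functors gives an adjunction on algebras over any $\infty$-operad \cite[7.3.2.7, 7.3.2.13]{HA}. Postcomposition commutes with restriction to $BG$, so the last claim follows from $u\circ\triv\simeq\id$.
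\end{proof}

\subsection{Delooping}\label{sec:delooping}
From now on, $\X=\Alg_\Lie(\C)$. The free Lie algebra monad on $\Mod_G(\C)$ is computed pointwise, so
\[\Alg_\Lie(\Mod_G(\C))\simeq\Fun(BG,\X).\]
The following lemma is the delooping principle of \cite[Ch.~6]{GR} and \cite[\S2.7]{GH}, stated for collapse maps. Its proof is in \S\ref{sec:line}.

\begin{lemma}\label{lem:line}
The functor $P_1:\X\to\Mon_{\E_1}(\X)$ is an equivalence.
\end{lemma}

\begin{proposition}\label{prop:delooping}
The functor $\Omega^n:\Alg_\Lie(\Mod_G(\C))\to\Mon_{\E_G}(\Alg_\Lie(\C))$ is an equivalence.
\end{proposition}
\begin{proof}
By definition, $\Omega^n$ is a limit of functors each of which is equivalent to $P_n$. It thus suffices to show that $P_n$ is an equivalence.

An $\E_0$-monoid is an object equipped with a map from the zero object, so the case $n=0$ is immediate. Let $n\geq1$. For disjoint unions of cubes $U$ and $V$, of dimensions $1$ and $n-1$, the homeomorphism $(U\times V)^+\cong U^+\wedge V^+$ is natural with respect to collapse maps. Hence
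\[P_n(X)(U\times V)\simeq(X^{U^+})^{V^+}=P_{n-1}\big(P_1(X)(U)\big)(V),\]
naturally in $X$, $U$, and $V$. In other words, the square
\[\xymatrix@C=5pc{
\X\ar[r]^-{P_n}\ar[d]_-{P_1}&\Mon_{\E_n}(\X)\ar[d]^-{\mathrm{(D2)}}_-\wr\\
\Mon_{\E_1}(\X)\ar[r]^-{\Mon_{\E_1}(P_{n-1})}&\Mon_{\E_1}(\Mon_{\E_{n-1}}(\X))
}\]
commutes. The left arrow is an equivalence by Lemma~\ref{lem:line}, and the bottom arrow is an equivalence by induction on $n$. So is the top arrow.
\end{proof}

\subsection{Enveloping algebras}\label{sec:enveloping}
It remains to compose the two propositions.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Define $U_G$ to be the composite
\[\Alg_\Lie(\Mod_G(\C))\xrightarrow{\Omega^n}\Mon_{\E_G}(\Alg_\Lie(\C))\xrightarrow{C^\Lie}\Alg_{\E_G}(\C_\aug)\overset{\eqref{eq:aug}}{\simeq}\Alg^\nun_{\E_G}(\C).\]
The first functor is an equivalence by Proposition~\ref{prop:delooping}, and the second has the right adjoint $T$ by Proposition~\ref{prop:chains}. Hence $U_G$ has a right adjoint $R_G$, and there is a natural equivalence of $\E_G$-monoids
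\[\Omega^nR_G(A)\simeq T(A\oplus1_\C).\]
Pass to underlying $G$-modules. By Lemma~\ref{lem:underlying}, and because $u$ preserves limits, the left side becomes $\Omega^n(uR_G(A))$. By Proposition~\ref{prop:chains}, the right side becomes $A[-1]$. Applying $\Sigma^n$ gives a natural equivalence
\[uR_G(A)\simeq\Sigma^nA[-1]\]
in $\Mod_G(\C)$. Thus the square of right adjoints commutes. By uniqueness of adjoints, so does the square of left adjoints.
\end{proof}

\begin{bigtheorem}[Knudsen]\label{thm:B}
For $L\in\Alg_\Lie(\Mod_G(\C))$, we have
\[U_G(L)\oplus1_\C\simeq C^\Lie(\Omega^nL)\]
as augmented $\E_G$-algebras, naturally in $L$.
\end{bigtheorem}
\begin{proof}
The algebra on the right is the image under the symmetric monoidal functor $C^\Lie$ of the monoid $\Omega^nL$ (see Remark~\ref{rem:sections}). The equivalence is then the definition of $U_G$.
\end{proof}

Applying Theorem~\ref{thm:B} to a free Lie algebra and using the square of left adjoints, we recover the formula on which the application to configuration spaces in \cite{Knudsen} is based.

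\begin{corollary}
For $V\in\Mod_G(\C)$, there is a natural equivalence of augmented $\E_G$-algebras
\[\E_G^\nun(V)\oplus1_\C\simeq C^\Lie\big(\Omega^n\Lie(\Sigma^nV[-1])\big).\]
\end{corollary}

\begin{remark}
The Lie algebra underlying the monoid $T(A\oplus1_\C)$ is trivial. The bracket of $R_G(A)$ is encoded in the monoid structure, much as the Whitehead product of a space is encoded in the commutator of its loop group.
\end{remark}

\begin{remark}
The proof also applies to unital algebras with no augmentation. As a symmetric monoidal functor to $\C_{1_\C/}$, the functor $C^\Lie$ has the right adjoint $X\mapsto\triv(X[-1])$, and $\Alg_{\E_G}(\C_{1_\C/})\simeq\Alg_{\E_G}(\C)$. Hence $L\mapsto C^\Lie(\Omega^nL)$, viewed as a functor to $\Alg_{\E_G}(\C)$, has a right adjoint given on $G$-modules by $A\mapsto\Sigma^nA[-1]$.
\end{remark}

\section{Loops and products}\label{sec:deferred}
This section contains the proofs of Lemmas~\ref{lem:line} and~\ref{lem:kunneth}. Neither involves $n$ or $G$.

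\subsection{Proof of Lemma~\ref{lem:line}}\label{sec:line}
Let $\Y$ be either $\X$ or $\C$. We first describe $P_1:\Y\to\Mon_{\E_1}(\Y)$ simplicially. Let $\Mon(\Y)$ be the $\infty$-category of simplicial objects $M$ whose Segal maps $M_k\to M_1^k$ are equivalences for all $k\geq0$. There is a functor $\Delta^\op\to\E_1^\otimes$ sending $[k]$ to a disjoint union of $k$ intervals, under which $\alpha:[k]\to[l]$ embeds the intervals numbered $\alpha(i-1)+1,\dots,\alpha(i)$, in order, into the $i$th interval. Restriction along this functor is an equivalence $\Mon_{\E_1}(\Y)\simeq\Mon(\Y)$ \cite[4.1.2.10, 5.1.0.7]{HA}.

Compactifying these intervals gives a cosimplicial pointed space whose $k$th term is a wedge of $k$ circles. On fundamental groups, $\alpha$ acts by
\[x_i\mapsto x_{\alpha(i-1)+1}\cdots x_{\alpha(i)}.\]
The spaces $Q^k=\Delta^k/\{\text{vertices}\}$ are also equivalent to wedges of circles, and the same formula holds for them when $x_i$ is the edge from $i-1$ to $i$. The functor $\pi_1$ is an equivalence from the $\infty$-category of pointed connected aspherical spaces to the category of groups, so the two cosimplicial pointed spaces are equivalent. This identifies $P_1$ with the functor
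\[N:\Y\to\Mon(\Y),\qquad N(Y)_k=Y^{Q^k}.\]

Next we find the left adjoint of $N$. The cofiber sequences $\{0,\dots,k\}_+\to\Delta^k_+\to Q^k$ give a fiber sequence of simplicial objects
\[N(Y)\to Y\to Y^{\times(\bullet+1)},\]
whose middle term is constant and whose last term is right Kan extended from degree zero. For a monoid $M$, the space of maps from $M$ to the last term is $\Map(M_0,Y)$, which is contractible because $M_0\simeq0$. Therefore
\[\Map(M,N(Y))\simeq\Map(|M|,Y),\]
and geometric realization is left adjoint to $N$. The counit is induced by $N(Y)\to Y$, and the unit is the unique lift of $M\to|M|$ to $N(|M|)$.

Suppose that $\Y=\C$. Finite products in $\C$ are coproducts, so $M\mapsto M_1$ is an equivalence $\Mon(\C)\simeq\C$ \cite[2.4.3.9]{HA}. Its composite with $N$ is the equivalence $Y\mapsto Y[-1]$. Hence $N$ is an equivalence, and so are the unit and the counit.

Finally, suppose that $\Y=\X$. By (L1), the functor $u:\X\to\C$ preserves limits and geometric realizations. By the descriptions just given, it carries the unit and counit for $\X$ to those for $\C$. Since $u$ is conservative, the unit and counit for $\X$ are equivalences.\qed

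\subsection{Proof of Lemma~\ref{lem:kunneth}}\label{sec:products}
The coalgebra $C^\Lie(0)\simeq1_\C$ is final. For binary products, we must show that the composite
\[\kappa_{L,L'}:C^\Lie(L\times L')\to C^\Lie(L\times L')\otimes C^\Lie(L\times L')\to C^\Lie(L)\otimes C^\Lie(L')\]
of the comultiplication and the two projections is an equivalence in $\C$.

Suppose first that $L=\triv(V[-1])$ and $L'=\triv(V'[-1])$. The diagonal of $V\oplus V'$, followed by the sum of the two projections, is the identity. By (L2), the map $\kappa_{L,L'}$ is therefore the standard equivalence $\Sym(V\oplus V')\simeq\Sym(V)\otimes\Sym(V')$. This proves the claim for trivial algebras, in every $\C$.

We reduce to this case by the filtration technique of \cite[Ch.~6]{GR}. Let $\C^\fil$ be the $\infty$-category of sequences $X_0\to X_1\to\cdots$ in $\C$, and let $\C^\gr$ be that of $\mathbb{N}$-graded objects. Both are stable and presentably symmetric monoidal, with the usual tensor products in which weights add. The functors
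\[\C\xleftarrow{\ \colim\ }\C^\fil\xrightarrow{\ \gr\ }\C^\gr\]
are symmetric monoidal and preserve colimits (see \cite[\S3]{Rot}). Here $\gr_kX=X_k/X_{k-1}$, with $X_{-1}=0$, and induction on $k$ shows that $\gr$ is conservative. Both functors preserve finite products of Lie algebras, so by (L2) they commute with the formation of $\kappa$.

The sequences with $X_0\simeq0$ are closed under colimits and binary tensor products. On this subcategory, $\colim$ has the fully faithful right adjoint $V\mapsto(0\to V=V=\cdots)$. Since $\colim$ preserves colimits and tensor products, this adjunction lifts to Lie algebras. Thus each Lie algebra $L$ in $\C$ determines a Lie algebra
\[\widetilde L=(0\to L=L=\cdots)\]
in $\C^\fil$, with $\colim\widetilde L\simeq L$.

The graded Lie algebra $K=\gr\,\widetilde L$ is concentrated in weight $1$, and it follows that $K$ is trivial. Indeed, operations of arity at least two land in weights at least two, so the simplicial object defining $B(\id,\Lie,K)$ is constant in weight $1$, with value $K_1$. Hence the unit $K\to\triv(B(\id,\Lie,K))$, followed by the projection onto the weight $1$ summand, is an equivalence from $K$ to a trivial algebra.

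By the first case, applied in $\C^\gr$, the map $\gr(\kappa_{\widetilde L,\widetilde L'})$ is an equivalence. Hence $\kappa_{\widetilde L,\widetilde L'}$ is an equivalence, and so is its colimit $\kappa_{L,L'}$.\qed

\begin{thebibliography}{HKK22}

\bibitem[ABH26]{ABH}
O.~Antol\'in-Camarena, L.~Brantner, and G.~Heuts, \emph{Poincar\'e--Birkhoff--Witt theorems in higher algebra}, Philos. Trans. Roy. Soc. A \textbf{384} (2026), no.~2328, 20240410. arXiv:2501.03116.

\bibitem[AF15]{AF}
D.~Ayala and J.~Francis, \emph{Factorization homology of topological manifolds}, J. Topol. \textbf{8} (2015), 1045--1084.

\bibitem[Ara24]{Arakawa}
K.~Arakawa, \emph{Universal properties of variations of the little cubes operads}, arXiv:2406.01084.

\bibitem[BH26]{BH}
M.~Blans and G.~Heuts, \emph{A characterization of the spectral Lie operad}, arXiv:2606.17313.

\bibitem[Chi05]{Ching}
M.~Ching, \emph{Bar constructions for topological operads and the Goodwillie derivatives of the identity}, Geom. Topol. \textbf{9} (2005), 833--933.

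\bibitem[CS22]{CS}
M.~Ching and P.~Salvatore, \emph{Koszul duality for topological $E_n$-operads}, Proc. Lond. Math. Soc. \textbf{125} (2022), 1--60.

\bibitem[Dun88]{Dunn}
G.~Dunn, \emph{Tensor product of operads and iterated loop spaces}, J. Pure Appl. Algebra \textbf{50} (1988), 237--258.

\bibitem[FG12]{FG}
J.~Francis and D.~Gaitsgory, \emph{Chiral Koszul duality}, Selecta Math. (N.S.) \textbf{18} (2012), 27--87.

\bibitem[GH18]{GH}
O.~Gwilliam and R.~Haugseng, \emph{Linear Batalin--Vilkovisky quantization as a functor of $\infty$-categories}, Selecta Math. (N.S.) \textbf{24} (2018), 1247--1313. arXiv:1608.01290.

\bibitem[GR17]{GR}
D.~Gaitsgory and N.~Rozenblyum, \emph{A study in derived algebraic geometry. Vol.~II: Deformations, Lie theory and formal geometry}, Math. Surveys Monogr., vol.~221, Amer. Math. Soc., 2017.

\bibitem[Hei24]{Heine}
H.~Heine, \emph{A derived Milnor--Moore theorem}, arXiv:2408.06917.

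\bibitem[Heu24]{Heuts}
G.~Heuts, \emph{Koszul duality and a conjecture of Francis--Gaitsgory}, arXiv:2408.06173.

\bibitem[HKK22]{HKK}
G.~Horel, M.~Krannich, and A.~Kupers, \emph{Two remarks on spaces of maps between operads of little cubes}, arXiv:2211.00908.

\bibitem[Knu18]{Knudsen}
B.~Knudsen, \emph{Higher enveloping algebras}, Geom. Topol. \textbf{22} (2018), 4013--4066. arXiv:1605.01391.

\bibitem[Lur15]{Rot}
J.~Lurie, \emph{Rotation invariance in algebraic $K$-theory}, 2015, available from the author's webpage.

\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher algebra}, September 2017 version, available from the author's webpage.

\bibitem[Shi24]{Shi}
Y.~Shi, \emph{Universal property of the Bousfield--Kuhn functor}, arXiv:2410.01116.

\end{thebibliography}

\end{document}
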